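# A short proof that CN-groups are finite-by-abelian-by-finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is a CN-group if each of its subgroups is commensurable with a normal subgroup. Casolo, Dardano and Rinauro proved that a CN-group whose periodic images are locally finite is finite-by-abelian-by-finite. We give a short proof based on two counting arguments. Apart from elementary textbook facts, it uses only the existence of infinite abelian subgroups in infinite locally finite groups.

## 1. Introduction

Two subgroups are *commensurable* if their intersection has finite index in both. A *CN-group* is a group in which every subgroup is commensurable with a normal subgroup. We prove the following result, which is Theorem A of [CDR].

**Theorem** (Casolo–Dardano–Rinauro). *Let $G$ be a CN-group all of whose periodic images are locally finite. Then $G$ is finite-by-abelian-by-finite: it has a subgroup $P$ of finite index such that $P'$ is finite.*

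### Previous results

Write $H^G$ for the normal closure and $H_G$ for the core of a subgroup $H\le G$. Call $H$ *core-finite* if $|H:H_G|$ is finite.

B. H. Neumann [N] proved that $G'$ is finite if all the indices $|H^G:H|$ are finite. Buckley, Lennox, Neumann, Smith and Wiegold [BLNSW] and Smith and Wiegold [SW] proved that $G$ is abelian-by-finite if all its subgroups are core-finite and its periodic images are locally finite. The CN condition includes both situations.

The only earlier proof of the Theorem that I know is the one in [CDR]. For locally finite groups it has three stages.

1. It reduces to soluble $p$-groups, using structure theorems of Heineken [H] and Casolo [C2] on groups whose subgroups are all subnormal-by-finite.
2. It reduces to nilpotent $p$-groups by classifying the actions on abelian groups for which every subgroup is commensurable with an invariant one. This builds on [C1] and [DR].
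3. It settles the nilpotent case using exponent bounds, a lemma of Möhres [M], Neumann's theorem and induction on the class.

### What is new

The statement is unchanged, but the proof below dispenses with all three stages and uses none of the results just cited. It involves no reduction to $p$-groups, no classification of actions, and no induction on derived length or nilpotency class.

The idea is to study subgroups that meet one suitable finite subgroup trivially. Two counting arguments (Lemmas 2 and 3) control these subgroups in an arbitrary locally finite CN-group. After factoring out a finite normal subgroup, we take a normal subgroup $N$ that is maximal among suitable subgroups of this kind. Then $N'$ is finite and $G/N$ has a divisible abelian subgroup of finite index, and the Theorem follows quickly.

Some ingredients have precedents. Enlarging a finite subgroup while avoiding prescribed elements is a familiar device; see [M] and [CDR, Lemma 3.6]. The last step of Lemma 3 is the observation in [CDR, Lemma 2.6]. Lemma 5 is an easy special case of a theorem of Shunkov [S], and we prove it directly. Section 5 follows the reduction in [CDR], shortened by Schur's theorem.

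## 2. Preliminaries

We use the following classical theorem once, in Lemma 5.

**Hall–Kulatilaka–Kargapolov theorem** ([HK], [K]; see [R, 14.3.7]). *Every infinite locally finite group has an infinite abelian subgroup.*

We also use four textbook facts, for which see [R]. The *socle* of an abelian group is the subgroup generated by its elements of prime order. It is a direct product of groups of prime order.

* **(a)** A periodic abelian group with finite socle is a direct product of finitely many finite cyclic groups and Prüfer groups. In particular, each of its infinite quotients contains a Prüfer group.
* **(b)** A periodic group of automorphisms of a Prüfer $p$-group is finite, since it consists of roots of unity in the $p$-adic integers.
* **(c)** (Dedekind, Baer) If every subgroup of $N$ is normal in $N$, then $|N'|\le 2$.
* **(d)** (Schur) If $L/Z(L)$ is finite, then $L'$ is finite.

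Quotients of CN-groups are CN-groups. A divisible abelian group has no proper subgroup of finite index.

The *FC-centre* $\mathrm{FC}(G)$ is the normal subgroup consisting of the elements with finitely many conjugates, and $G$ is an *FC-group* if $G=\mathrm{FC}(G)$. If $G$ is locally finite, then $\mathrm{FC}(G)$ is the union of the finite normal subgroups of $G$. Hence $\mathrm{FC}(G/E)=\mathrm{FC}(G)/E$ for every finite normal subgroup $E$.

**Lemma 1.**

(i) *In a CN-group, every Prüfer subgroup is normal.*

(ii) *If $L$ is an FC-group and $L/N$ is an infinite quotient, then $L$ has an abelian subgroup $B$ with $BN/N$ infinite.*

*Proof.* (i) Let the Prüfer subgroup $D$ be commensurable with the normal subgroup $N$. Since $D$ has no proper subgroup of finite index, it lies in $N$ and is the smallest subgroup of finite index in $N$. So it is characteristic in $N$.

(ii) Suppose that commuting elements $b_1,\dots,b_n$ have been chosen. Their centralizer has finite index in $L$, so it contains an element $b_{n+1}$ outside $b_1N\cup\dots\cup b_nN$. Take $B=\langle b_1,b_2,\dots\rangle$. ∎

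## 3. Two counting arguments

In this section $G$ is a locally finite CN-group and $F=\mathrm{FC}(G)$.

**Lemma 2.** *There is a finite subgroup $X$ of $G$ such that $HF/F$ is finite for every $H\le G$ with $H\cap X=1$.*

*Proof.* Suppose not. Starting from $K_0=X_0=1$, we construct finite subgroups $K_i\le X_i$ such that

1. $X_i\le X_{i+1}$ and $K_{i+1}\cap X_i=K_i$;
2. $K_{i+1}\not\le K_iF$;
3. each element of $K_i\setminus F$ has more than $i|K_i|$ of its $G$-conjugates in $X_i$.

Given $K_i$ and $X_i$, choose $H$ with $H\cap X_i=1$ and $HF/F$ infinite. As $H$ is commensurable with a normal subgroup, it is commensurable with each of its conjugates. So $\bigcap_{k\in K_i}H^k$ has finite index in $H$. Replacing $H$ by this intersection, we may assume that $K_i$ normalizes $H$.

Pick $h\in H\setminus K_iF$ and put $K_{i+1}=\langle K_i,h\rangle$. Then
$$K_i\le K_{i+1}\cap X_i\le K_iH\cap X_i=K_i(H\cap X_i)=K_i .$$
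Let $X_{i+1}$ be generated by $X_i$, $K_{i+1}$ and a sufficiently large finite set of conjugates of each element of $K_{i+1}\setminus F$. This completes the construction.

Put $K=\bigcup K_i$. By (1), $K\cap X_i=K_i$ for all $i$. By (2), $KF/F$ is infinite. Let $N\trianglelefteq G$ be commensurable with $K$, and let $n=|N:N\cap K|$. Then
$$|N\cap X_i|\le n\,|N\cap K\cap X_i|\le n|K_i|\qquad\text{for all } i.$$
Since $N\cap K$ has finite index in $K$, it contains an element $x\notin F$. Choose $i\ge n$ with $x\in K_i$. All conjugates of $x$ lie in $N$, so (3) gives $|N\cap X_i|>n|K_i|$, a contradiction. ∎

**Lemma 3.** *There is a finite normal subgroup $E$ of $G$ such that $HE\trianglelefteq G$ for every $H\le C_F(E)$ with $H\cap E=1$.*

*Proof.* Suppose not, and put $E_0=1$. Given a finite normal subgroup $E_i$, choose $H_i\le C_F(E_i)$ such that $H_i\cap E_i=1$ and $H_iE_i$ is not normal. A join of normal subgroups is normal, so we may take $H_i$ cyclic. Then $E_{i+1}=(H_iE_i)^G$ is finite, and
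$$|E_{i+1}|\ge 2\,|H_i|\,|E_i| .$$

The subgroups $H_i$ centralize one another. Put $K_0=1$, $K_{i+1}=K_iH_i$ and $K=\bigcup K_i$. By induction, $E_i=K_i^G$ and $|E_i:K_i|\ge 2^i$. Also $K_{i+1}\cap E_i=K_i(H_i\cap E_i)=K_i$, so $K\cap E_i=K_i$ for all $i$. Hence $|K^G:K|$ is infinite.

On the other hand, let $N\trianglelefteq G$ be commensurable with $K$. Then $K=(K\cap N)K_i$ for some $i$, so $K^G\le NE_i$. But $K\cap N$ has finite index in $NE_i$. Hence $|K^G:K|$ is finite, a contradiction. ∎

Note that $C_F(E)$ is normal in $G$ and has finite index in $F$.

**Corollary 4.** *With $E$ as in Lemma 3, every subgroup $J$ with $E\le J\le F$ is core-finite in $G$.*

*Proof.* Suppose that $J/J_G$ is infinite. The FC-group $C_J(E)$ has finite index in $J$. By Lemma 1(ii), it has an abelian subgroup $B$ with $BJ_G/J_G$ infinite.

By Zorn's lemma, choose $H\le B$ maximal subject to $H\cap E=1$. By maximality, every subgroup of prime order in $B/H$ lies in the finite group $(B\cap E)H/H$. Thus $B/H$ has finite socle.

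By Lemma 3, $HE$ is normal in $G$, so $H\le J_G$. Therefore $BJ_G/J_G$ is an infinite quotient of $B/H$, and by (a) it contains a Prüfer subgroup. By Lemma 1(i), this subgroup of $J/J_G$ is normal in $G/J_G$. That contradicts the definition of $J_G$. ∎

## 4. The locally finite case

**Lemma 5.** *Let $Q$ be a locally finite CN-group in which every abelian subgroup has finite socle. Then $Q$ has a divisible abelian subgroup of finite index.*

*Proof.* By Lemma 1(i) and (b), the centralizer of each Prüfer subgroup has finite index in $Q$, and so contains all the Prüfer subgroups. Their join $D$ is therefore abelian and divisible. By (a), $D$ is a product of finitely many Prüfer groups, so $C_Q(D)$ has finite index in $Q$.

Suppose that $C_Q(D)/D$ is infinite. By the Hall–Kulatilaka–Kargapolov theorem it has an infinite abelian subgroup $L/D$. Then $L'\le D\le Z(L)$. If $a\in L$ has order $m$, then $[a,x]^m=[a^m,x]=1$ for all $x\in L$. Since $D$ has only finitely many elements of order dividing $m$, it follows that $L$ is an FC-group.

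By Lemma 1(ii), $L$ has an abelian subgroup $B$ with $BD/D$ infinite. But by (a) the Prüfer subgroups of $B$ generate a subgroup of finite index in $B$, and they all lie in $D$. This contradiction shows that $Q/D$ is finite. ∎

**Proof of the Theorem for locally finite $G$.** It suffices to prove the conclusion for a quotient of $G$ by a finite normal subgroup. By Corollary 4 we may therefore assume:

$$\text{every subgroup of } F=\mathrm{FC}(G) \text{ is core-finite in } G. \tag{$*$}$$

Apply Lemmas 2 and 3 afresh to this group $G$, obtaining $X$ and $E$. Enlarging $X$, we may assume that $E\le X$. Put $C=C_F(E)$. By Zorn's lemma, choose a normal subgroup $N$ of $G$ that is maximal subject to
$$N\le C\qquad\text{and}\qquad N\cap X=1 .$$

*Step 1: $N'$ is finite.* If $H\le N$, then $HE\trianglelefteq G$ by Lemma 3, so $H=HE\cap N$ is normal. Now apply (c).

*Step 2: every abelian subgroup of $G/N$ has finite socle.* Let $S/N$ be such a socle, written as a direct product of groups of prime order. Omitting finitely many factors, we obtain a subgroup $H/N$ of finite index in $S/N$ that meets the finite group $XN/N$ trivially. Then $H\cap X=N\cap X=1$. In the chain
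$$H\ \ge\ H\cap F\ \ge\ H\cap C\ \ge\ (H\cap C)_G$$
the three indices are finite, by Lemma 2, by the finiteness of $F/C$, and by $(*)$ respectively. The last term is normal in $G$, contains $N$, lies in $C$ and meets $X$ trivially. By maximality it equals $N$. Hence $H/N$ is finite, and so is $S/N$.

*Step 3: conclusion.* By Step 2 and Lemma 5, $G$ has a subgroup $P\ge N$ of finite index such that $P/N$ is divisible abelian. By Step 1 it suffices to show that $P'\le N'$. Use bars for images modulo $N'$.

The centralizer in $\bar P$ of an element of $\bar N$ contains $\bar N$, and it has finite index because $N\le F$. Since $\bar P/\bar N$ is divisible, this centralizer is $\bar P$. Thus $\bar P'\le\bar N\le Z(\bar P)$.

Now let $x,y\in\bar P$, and let $m$ be the order of $x$. By divisibility, $y\in z^m\bar N$ for some $z\in\bar P$. Then
$$[x,y]=[x,z^m]=[x^m,z]=1 .$$
So $\bar P$ is abelian, as required. ∎

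## 5. The general case

Let $G$ be a CN-group whose periodic images are locally finite.

First, *every infinite cyclic subgroup $\langle x\rangle$ contains a nontrivial normal subgroup of $G$.* Indeed, let $N\trianglelefteq G$ be commensurable with $\langle x\rangle$, and put $n=|N:N\cap\langle x\rangle|$. Then $\langle y^{n!}:y\in N\rangle$ is such a subgroup.

By Zorn's lemma, choose a maximal family (possibly empty) of infinite cyclic normal subgroups of $G$ that generate their direct product $V$. Then $V$ is normal and free abelian. By maximality and the preceding paragraph, $G/V$ is periodic. Hence $G/V$ is locally finite.

Each $g\in G$ centralizes or inverts each of the chosen factors of $V$. Suppose that $g$ centralizes a factor $\langle a\rangle$ and inverts a factor $\langle b\rangle$. Then
$$((ab)^k)^g=a^kb^{-k}\notin\langle ab\rangle\qquad\text{for all }k\ne0,$$
so $\langle ab\rangle$ contains no nontrivial normal subgroup of $G$, which is impossible. Hence $g$ centralizes or inverts all of $V$, and $|G:C_G(V)|\le2$.

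By Section 4 applied to $G/V$, there is a subgroup $P\ge V$ of finite index in $G$ with $P'V/V$ finite. Replacing $P$ by $C_P(V)$, we may assume that $V\le Z(P)$. Since $P/V$ is locally finite, (d) shows that every finitely generated subgroup of $P$ has finite derived subgroup. So $P'$ is periodic, and $P'\cap V=1$. Therefore $P'\cong P'V/V$ is finite. This proves the Theorem. ∎

**Remark.** The Hall–Kulatilaka–Kargapolov theorem rests on the Feit–Thompson theorem. An input of this kind is to be expected, because the Theorem contains Kargapolov's solution [K] of Schmidt's problem for locally finite groups. Indeed, let $G$ be an infinite locally finite group whose proper subgroups are finite. Then $G$ is a CN-group with no proper subgroup of finite index, so $G'$ is finite by the Theorem. The centralizer of every element then has finite index, and so $G$ is abelian.
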